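\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\AT}{\mathcal{AT}}
\newcommand{\FN}{F_N}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\CVN}{\mathrm{CV}_N}
\newcommand{\barcvn}{\overline{\mathrm{cv}}_N}
\newcommand{\barCVN}{\overline{\mathrm{CV}}_N}
\newcommand{\dCV}{d_{\mathrm{CV}}}
\newcommand{\mysim}{\mathord{\sim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\Stab}{Stab}

\title{The boundary of the complex of free factors via unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

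\begin{abstract}
We give a short proof of the theorem of Bestvina--Reynolds and Hamenst\"adt
that describes the boundary of the complex of free factors by arational
trees. Beyond the hyperbolicity theorem of Bestvina--Feighn, the argument
uses folds, Whitehead graphs and bounded backtracking. It uses neither
currents nor the structure theory of $\mathbb R$-trees.
\end{abstract}

\section{Introduction}

Let $\FN$ be the free group of rank $N\ge3$. Its complex of free factors
$\F$ has a vertex for each conjugacy class of nontrivial proper free factors
and a simplex for each chain of inclusions. Bestvina and Feighn \cite{BF14}
proved that $\F$ is Gromov hyperbolic.

A tree $T$ in the boundary $\partial\CVN$ of Outer space has a dual lamination
$L(T)$. The tree is \emph{arational} if no proper free factor carries a leaf
of $L(T)$. Let $\AT\subseteq\partial\CVN$ be the subspace of arational trees,
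write $S\sim T$ when $L(S)=L(T)$, and put the quotient topology on
$\AT/\mysim$. We give a new proof of the following theorem of Bestvina and
Reynolds \cite{BR15}, obtained independently by Hamenst\"adt \cite{Ham12}.

\begin{thm}\label{main}
The spaces $\AT/\mysim$ and $\partial\F$ are homeomorphic.
\end{thm}

This is the counterpart of Klarreich's theorem \cite{Kla} on the curve
complex. The proof in \cite{BR15} depends on a duality theorem between
arational trees and currents. That theorem in turn uses the classification of
arational trees \cite{Rey12}, the minimality theorem of \cite{CHR15} and the
index theorem of \cite{CH14}. Limits of folding lines are then analyzed with
the Rips machine. A later proof by Guirardel and Horbez \cite{GH22}, which
also covers free products, starts from the boundary of the cyclic splitting
graph \cite{Hor16} and from the duality theorem of \cite{GH19}. None of these
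results is used here.

We first describe $\partial\F$ without mentioning trees. An \emph{unfolding}
is a graph that folds onto a fixed rose. Call a minimal lamination
\emph{ending} if its leaves can be read in infinitely many unfoldings, and the
girths of these unfoldings tend to infinity. Section 3 shows how to construct
unfoldings and locates them in $\F$. The main result of Section 4, Theorem
\ref{ending}, is that ending laminations correspond bijectively to points of
$\partial\F$. Trees enter in Section 5. There we show that a tree $T$ is
arational exactly when $L(T)$ contains an ending lamination, and that this
lamination is unique and determines $L(T)$. Theorem \ref{main} is deduced in
Section 6. All results that we quote are stated in Section 2.

Several ideas are borrowed. The plan of Section 4 resembles the proofs of
Klarreich's theorem by train tracks \cite{Ham06} and by unicorn paths
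\cite{Pho17}. Lemma \ref{surgery} is a form of Whitehead's cut vertex lemma
\cite{Wh36}, or of Hatcher's sphere surgery \cite{Hat95}. Lemma \ref{luo} is
the argument of Kobayashi and Luo \cite{Kob88,MM99}, which \cite{BR15} applies
to currents and we apply to words. Unfolding sequences and their legal
laminations are studied in \cite{CHR15,NPR,BFK}. Our use of connected
Whitehead graphs, and of leaves near which the map to the tree is not
constant, is modeled on \cite{BFH97,CHR15}. Lemma \ref{center} is a
Gottschalk--Hedlund lemma, as in \cite{CNP}. The point set topology in
Section 6 follows \cite{Kla,BR15}.

\section{Background}

\subsection{Outer space and very small trees}

A \emph{graph} is finite and connected, has no vertices of valence one, and is
marked by an identification of its fundamental group with $\FN$. Vertices of
valence two are allowed. The topological edges are called \emph{branches};
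there are at most $3N-3$ of them. We fix a rose $R$, and with it a basis of
$\FN$.

Unprojectivized Outer space $\cvn$ \cite{CV86} consists of metric graphs $G$,
or equivalently of their universal covers $\wt G$. Translation length
functions $g\mapsto\|g\|_T$ embed it in $\mathbb R^{\FN}$. The nonzero points
of the closure form the space $\barcvn$ of minimal very small trees. The
projectivization $\barCVN=\CVN\cup\partial\CVN$ is compact and metrizable
\cite{CM87}. If a finitely generated free group acts minimally on a tree, and
its nontrivial elements have translation lengths bounded away from $0$, then
the action is free and simplicial. So if $T_n\in\cvn$ converge to
$T\in\partial\cvn$, the shortest loops of $T_n/\FN$ have lengths tending to
$0$.

Let $G$ be a graph and $T\in\barcvn$. A \emph{map} $f:\wt G\to T$ is always
equivariant and, after subdivision, linear on edges. Let $\vol(f)$ be the sum,
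over the edges of $G$, of the lengths of their images. Maps are onto, so
$\vol(T)\le\vol(f)$ when $T\in\cvn$. We use two standard facts.

\begin{itemize}
\item \emph{Approximation} \cite{Pau89}. If $T_n\to T$, there are maps
$f_n:\wt G\to T_n$ with $d(f_nx,f_ny)\to d(fx,fy)$ for all $x,y$. We write
$f_n\to f$.
\item \emph{Bounded backtracking} \cite[Lemma 3.1]{BFH97}, \cite{GJLL}. If
$z\in[x,y]$, then $fz$ is within $\vol(f)$ of $[fx,fy]$.
\end{itemize}

Let $z$ lie on the axis of $g$ in $\wt G$. Bounded backtracking for
$z\in[g^{-1}z,gz]$ shows that $fz$ is within $\vol(f)$ of the axis or fixed
set of $g$ in $T$. If $z'$ is on the same axis, at most $k$ edges from $z$,
then $z'\in[z,g^{\pm k}z]$, and so
\begin{equation}\label{axis}
d(fz,fz')\le k\|g\|_T+3\vol(f).
\end{equation}

\subsection{Laminations}

A \emph{line} is a pair of distinct points of $\partial\FN$. We realize it as
a geodesic in any $\wt G$, as an immersed path in $G$, and as a reduced word
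when $G=R$. A subgroup $A$ \emph{carries} the lines with both ends in
$\partial A$. A \emph{lamination} is a nonempty closed set of lines, its
\emph{leaves}, invariant under $\FN$ and under reversal. It is \emph{minimal}
if it contains no smaller lamination. A \emph{$\Lambda$-word} is a finite
subword of a leaf of $\Lambda$. If $\Lambda$ is minimal and $w$ is a
$\Lambda$-word, then by compactness every sufficiently long $\Lambda$-word
contains $w^{\pm1}$.

A sequence of nontrivial elements $\alpha_n$ \emph{approaches} a minimal
lamination $\Lambda$ if the axis of $\alpha_n$ contains a $\Lambda$-word whose
length tends to infinity with $n$. Equivalently, every leaf is a limit of axes
of conjugates of $\alpha_n^{\pm1}$. By compactness, every sequence has a
subsequence that approaches some minimal lamination.

For $T\in\barcvn$, let $L_\eps(T)$ be the closure of the set of axes of
elements $g\ne1$ with $\|g\|_T<\eps$, and let
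$L(T)=\bigcap_{\eps>0}L_\eps(T)$; see \cite{CHL08}. This set is nonempty
exactly when $T\in\partial\cvn$. A \emph{factor} is a nontrivial proper free
factor, usually taken up to conjugacy.

\begin{lemma}\label{leaves}
Let $f:\wt G\to T$ be a map and let $\ell$ be a line.
\begin{enumerate}[(i)]
\item If $\ell\in L(T)$, then $\diam f(\ell)\le3\vol(f)$.
\item If $\diam f(\ell)+2\vol(f)<\eps$, then $\ell\in L_\eps(T)$.
\item A factor $A$ carries a leaf of $L(T)$ if and only if
$\inf_{1\ne a\in A}\|a\|_T=0$. If the infimum is positive, every line carried
by $A$ has unbounded image under $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{axis}. For (ii), any segment of $\ell$ can be
closed up to an immersed loop in $G$ by a path that crosses each oriented edge
at most once. This loop has translation length less than $\eps$ in $T$.

If the infimum in (iii) is zero, conjugate short elements within $A$ so that
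their axes meet a fixed finite subtree. These axes accumulate on a leaf of
$L(T)$ carried by $A$. If the infimum is positive, the orbit map $A\to T$ is a
quasi-isometric embedding, and (i) applies.
\end{proof}

\subsection{The complex of free factors}

We work with the $1$-skeleton of $\F$ and its path metric $d_\F$. A nontrivial
element is \emph{simple} if it lies in a factor. We regard a simple element as
a vertex of $\F$, namely the smallest factor containing it. For a graph $G$,
let $\pi(G)$ be one of the factors represented by proper subgraphs of $G$. Any
two such factors are at distance at most $4$ \cite[Lemma 3.1]{BF14}. The map
$\pi$ is coarsely onto.

The Lipschitz distance $\dCV(G,G')$ is the logarithm of the least Lipschitz
constant of a difference of markings $G\to G'$, when both graphs are scaled to
volume $1$. It is an asymmetric geodesic metric on $\CVN$. Constants that
depend only on $N$ are called \emph{uniform} and are denoted by $C$.

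\begin{thm}[{\cite[Section 3 and Theorem 9.3]{BF14}}]\label{BF}
The complex $\F$ is hyperbolic. We have
$d_\F(\pi(G),\pi(G'))\le Ce^{\dCV(G,G')}$, and $\pi$ sends geodesics of $\CVN$
to uniform reparametrized quasi-geodesics.
\end{thm}

Say that $y\in\F$ is \emph{between} $x$ and $z$ if
$d_\F(x,y)+d_\F(y,z)\le d_\F(x,z)+C$. By Theorem \ref{BF}, if
$\dCV(G,G'')=\dCV(G,G')+\dCV(G',G'')$, then $\pi(G')$ is between $\pi(G)$ and
$\pi(G'')$.

Gromov products $(x,y)$ are based at $o=\pi(R)$. The triangle inequality gives
\begin{align}
(y,z)&\ge d_\F(o,y)-C &&\text{if $y$ is between $o$ and $z$,}\label{b1}\\
(y,z)&\ge (x,z)-C &&\text{if $y$ is between $x$ and $z$.}\label{b2}
\end{align}

\subsection{Geometry of Outer space}

We need two more facts from \cite{FM11} and \cite[Section 2]{BF14}.

\begin{itemize}
\item \emph{Candidates.} Some loop in $G$ that is an embedded circle, a figure
eight or a dumbbell is stretched by exactly $e^{\dCV(G,G')}$. Since $N\ge3$,
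this loop lies in a proper subgraph. It is therefore simple and uniformly
close to $\pi(G)$.
\item \emph{Folding paths.} Let $X\to Y$ be a difference of markings between
points of $\cvn$. Suppose that it is locally isometric on edges and that every
vertex of $X$ has two directions with different images. Then for each
$v\in[\vol Y,\vol X]$ it factors as $X\to G\to Y$, where $G\in\cvn$ has volume
$v$ and both differences of markings are $1$-Lipschitz.
\end{itemize}

\section{Unfoldings}

In this section and the next, all edges have length one. A \emph{morphism} is
a difference of markings that sends edges to edges. An \emph{unfolding} of a
graph $X$ is a graph $U$ with a morphism $U\to X$. When $X$ is not mentioned,
it is $R$. Let $|U|$ be the number of edges. There are only finitely many
unfoldings of $X$ with given $|U|$.

A line is \emph{legal} in $U$ if its realization in $U$ maps to an immersed
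path in $X$. An element is legal if its axis is. The set of legal lines is
closed, and is invariant under $\FN$ and reversal. For a minimal lamination
$\Lambda$, let $\U(\Lambda)$ be the set of unfoldings of $R$ in which one
leaf, and hence every leaf, is legal. ``For large $U\in\U(\Lambda)$'' means
for all but finitely many.

Here is a basic example. Let $A$ be a factor. Take the core of the cover of
$X$ corresponding to $A$. At one of its vertices, attach loops that map to
immersed paths representing a basis of a complementary factor. The result is
an unfolding $X_A$ of $X$ in which all lines carried by $A$ are legal, and
$\pi(X_A)$ is uniformly close to $A$. By changing the complement we can make
$|X_A|$ as large as we like.

\begin{lemma}\label{between}
Let $V$ be an unfolding of $X$.
\begin{enumerate}[(i)]
\item If $U\to V$ is a morphism and some line is legal for the composition
$U\to X$, then $\pi(V)$ is between $\pi(X)$ and $\pi(U)$.
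\item If a simple element $\alpha$ is legal in $V$, then $\pi(V)$ is between
$\pi(X)$ and $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line in (i) repeats an oriented edge of $U$, so there is a legal loop.
This loop has the same length in all three graphs. Hence $\dCV(U,V)$,
$\dCV(V,X)$ and $\dCV(U,X)$ are the logarithms of $|U|/|V|$, $|V|/|X|$ and
$|U|/|X|$, and the first two add up to the third. For (ii), take $U=V_A$,
where $A$ is a factor containing $\alpha$.
\end{proof}

The next lemma says that a large unfolding does not depend on the base graph,
up to a uniform error in $\F$.

\begin{lemma}\label{base}
For all graphs $X,X'$ there is $M$ with the following property. If a line
$\ell$ is legal in an unfolding $U$ of $X$ with $|U|\ge M$, then $\ell$ is
legal in an unfolding $U'$ of $X'$ with $d_\F(\pi(U),\pi(U'))\le C$.
\end{lemma}

\begin{proof}
Fix a difference of markings $\phi:X\to X'$ that sends edges to nontrivial
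edge paths. Its lift $\wt\phi$ is a quasi-isometry, so there is $K$ with the
following property. For a segment $\sigma=[x,y]$ of $\wt X$, let $\sigma'$ be
$[\wt\phi x,\wt\phi y]$ with length $K$ removed from each end. If a line
traverses non-overlapping segments $\sigma_i$ in $\wt X$, then in $\wt X'$ it
traverses the segments $\sigma_i'$, disjointly, and in the same order and
direction. Choose $M$ so that $U$ has a branch $b$ long enough that $\sigma'$
contains an edge whenever $\sigma$ is as long as $b$.

If $\ell$ does not cross $b$, it is carried by a factor $A$ represented by a
subgraph of $U$, and we take $U'=X'_A$.

Otherwise a lift of $b$ maps isometrically onto a segment
$\sigma\subset\wt X$. Subdivide $U$ so that $U\to X'$ is a morphism. Choose an
edge $e$ of $b$ whose lift maps onto an edge of $\sigma'$, preserving the
direction. Then the successive lifts of $e$ crossed by $\ell$ map to distinct
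edges of $\ell\subset\wt X'$, in the correct order and direction.

Now perform Stallings folds \cite{Sta83} that do not involve $e$, until the
complement of $e$ immerses in $X'$. Each fold is a homotopy equivalence,
because the map to $X'$ is injective on $\pi_1$. Delete hanging trees and call
the result $U'$. The pieces of $\ell$ complementary to its crossings of $e$
tighten to paths that immerse in $X'$. Their images are therefore the pieces
of $\ell\subset\wt X'$ complementary to the edges found above. Thus $\ell$ is
legal in $U'$. Finally, the complements of $e$ in $U$ and in $U'$ represent
the same factors.
\end{proof}

We now construct large unfoldings.

\begin{lemma}\label{surgery}
For each $n$, let $e_n$ be an edge of a graph $G_n$. After passing to a
subsequence, there are morphisms
$R=U_0\leftarrow U_1\leftarrow U_2\leftarrow\cdots$ with $|U_m|=N+m$ such that
the following hold for every $m$.
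\begin{enumerate}[(i)]
\item If $n$ is large, every line that avoids $e_n$ in $G_n$ is legal in
$U_m$.
\item A line is legal in $U_m$ if each of its neighborhoods contains two lines
that are disjoint in $\wt G_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $U_m$ has been constructed, and fix $n$. A lift $\tilde e_n$ divides
$\partial\FN$ into two nonempty open sets, which we color black and white.
Call an oriented edge of $\wt U_m$ \emph{mixed} if there are ends of both
colors in front of it. Mixed edges exist. No ray consists entirely of mixed
edges, since the two sets are open. So there is a mixed edge $e$ none of whose
continuations is mixed. The directions at its terminal vertex $v$, other than
$\bar e$, fall into two nonempty classes, black and white. Call a turn between
the two classes \emph{forbidden}. Every line that takes a forbidden turn
crosses $\tilde e_n$ in $\wt G_n$.

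In the quotient $U_m$, split $v$ into two vertices, one for each class.
Replace $e$ by two edges with the same initial vertex, one ending at each new
vertex. The resulting graph $U_{m+1}$ maps to $U_m$ by a single fold, which is
a homotopy equivalence. An immersed line in $U_m$ that takes no forbidden turn
lifts to $U_{m+1}$.

There are finitely many possibilities for the edge and the two classes in
$U_m$. After passing to a subsequence, they do not depend on $n$. We continue
inductively and take a diagonal subsequence.

Suppose a line $\ell$ is not legal in $U_m$. Then it takes a translate of a
forbidden turn in some $\wt U_j$ with $j<m$. The lines that take this turn
form a neighborhood of $\ell$. For each large $n$ they all cross one and the
same translate of $\tilde e_n$. This proves (i) and (ii).
\end{proof}

\begin{cor}\label{chain}
Suppose $\alpha_n$ approaches a minimal lamination $\Lambda$ and lies in a
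factor $A_n$. After passing to a subsequence, there is a sequence
$R=U_0\leftarrow U_1\leftarrow\cdots$ in $\U(\Lambda)$, with $|U_m|=N+m$, such
that for each $m$ and all large $n$ every nontrivial element of $A_n$ is legal
in $U_m$.
\end{cor}

\begin{proof}
Apply Lemma \ref{surgery}(i) to graphs $G_n$ in which $A_n$ is represented by
a proper subgraph. The leaves of $\Lambda$ are legal in $U_m$ because legality
is a closed condition.
\end{proof}

\section{Ending Laminations}

The \emph{girth} of a graph is the length of its shortest embedded loop. A
minimal lamination $\Lambda$ is \emph{ending} if $\U(\Lambda)$ is infinite and
$\girth(U)\to\infty$ as $|U|\to\infty$ in $\U(\Lambda)$.

\begin{lemma}\label{words}
Let $\Lambda$ be ending. No factor carries a leaf of $\Lambda$. If
$U\in\U(\Lambda)$, then every line that is legal in $U$ contains a
$\Lambda$-word of length at least $\girth(U)/3N$.
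\end{lemma}

\begin{proof}
If $A$ carried a leaf, the graphs $R_A$ would be infinitely many members of
$\U(\Lambda)$ of bounded girth. It follows that a leaf crosses every branch of
$U$, so each branch spells a $\Lambda$-word. Any line in $U$ runs around an
embedded loop, and so crosses a branch of length at least $\girth(U)/3N$.
\end{proof}

\begin{lemma}\label{luo}
Let $\alpha_n,\beta_n$ be simple elements with $d_\F(\alpha_n,\beta_n)$
bounded. If $\alpha_n$ approaches an ending lamination $\Lambda$, so does
$\beta_n$. In particular, $d_\F(o,\alpha_n)\to\infty$.
\end{lemma}

\begin{proof}
By induction on the distance, we may assume that $\alpha_n$ and $\beta_n$ lie
in a common factor. It suffices to show that every subsequence of $\beta_n$
has a further subsequence approaching $\Lambda$. This follows from Corollary
\ref{chain} and Lemma \ref{words}.

If a subsequence of $\alpha_n$ were bounded in $\F$, a constant sequence of
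simple elements would approach $\Lambda$. A factor would then carry a leaf.
\end{proof}

\begin{lemma}\label{limit}
A minimal lamination $\Lambda$ is ending if and only if $\pi(\U(\Lambda))$ is
unbounded. In that case $\pi(U)$ converges to a point
$\xi(\Lambda)\in\partial\F$ as $|U|\to\infty$ in $\U(\Lambda)$.
\end{lemma}

\begin{proof}
For $U\in\U(\Lambda)$, let $\gamma_U$ be a candidate realizing $\dCV(U,R)$.
Since $U$ has a legal loop, $\gamma_U$ is legal. If $\Lambda$ is ending, then
$\gamma_U$ approaches $\Lambda$ as $|U|\to\infty$, by Lemma \ref{words}. So
$\pi(\U(\Lambda))$ is unbounded by Lemma \ref{luo}.

Conversely, suppose $U_j\in\U(\Lambda)$ and $d_\F(o,\pi(U_j))\to\infty$. Let
$V$ be an unfolding of a graph $X$ in which $\Lambda$ is legal. For large $j$,
Lemma \ref{base} replaces $U_j$ by an unfolding of $V$ in which $\Lambda$ is
legal. By Lemma \ref{between}(i),
\begin{equation}\label{eventually}
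\pi(V)\text{ is between }\pi(X)\text{ and }\pi(U_j)\text{ for all large }j.
\end{equation}
Take $X=R$ and $V=U_i$. By \eqref{b1} and hyperbolicity,
$(\pi(U_j),\pi(U_k))\ge d_\F(o,\pi(U_i))-C$ for all large $j,k$. Hence
$\pi(U_j)$ converges to a point $\xi\in\partial\F$.

Now let $X$ be arbitrary. By Lemma \ref{base}, every large $U\in\U(\Lambda)$
is uniformly close in $\F$ to an unfolding $V$ of $X$ in which $\Lambda$ is
legal. So \eqref{eventually} and \eqref{b2} give
$(\pi(U),\xi)\ge(\pi(X),\xi)-C$. Since $\pi(X)$ can be taken close to $\xi$,
we get $\pi(U)\to\xi$.

An embedded loop of bounded length in $U$ represents one of finitely many
conjugacy classes, and it is uniformly close to $\pi(U)$. Thus
$\girth(U)\to\infty$.
\end{proof}

\begin{thm}\label{ending}
The map $\Lambda\mapsto\xi(\Lambda)$ is a bijection from the set of ending
laminations to $\partial\F$. A sequence of simple elements converges to
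$\xi(\Lambda)$ if and only if it approaches $\Lambda$.
\end{thm}

\begin{proof}
Suppose simple elements $\alpha_n$ approach an ending lamination $\Lambda$.
Take a subsequence and unfoldings $U_m$ as in Corollary \ref{chain}. By Lemma
\ref{between}(ii), $\pi(U_m)$ is between $o$ and $\alpha_n$ for large $n$.
Since $\pi(U_m)\to\xi(\Lambda)$, the subsequence converges to $\xi(\Lambda)$
by \eqref{b1}. This applies to every subsequence, so
$\alpha_n\to\xi(\Lambda)$.

Next suppose simple elements $\alpha_n$ converge to $\xi\in\partial\F$. Pass
to a subsequence that approaches a minimal lamination $\Lambda$, and take
$U_m$ as in Corollary \ref{chain}. Let $X$ be any graph. By Lemmas \ref{base}
and \ref{between}(ii), $\pi(U_m)$ is between $\pi(X)$ and $\alpha_n$, provided
$m$ is large and $n$ is large compared with $m$. By \eqref{b2},
$d_\F(o,\pi(U_m))\ge(\pi(X),\xi)-C$. As $X$ is arbitrary, $\Lambda$ is ending
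by Lemma \ref{limit}. The first paragraph gives $\xi(\Lambda)=\xi$.

It remains to prove injectivity; the second assertion then follows by applying
the last paragraph to all subsequences. Suppose $\xi(\Lambda)=\xi(\Lambda')$.
Corollary \ref{chain}, applied to the candidates $\gamma_U$, gives sequences
$U_m\in\U(\Lambda)$ and $V_m\in\U(\Lambda')$. The points $\pi(U_m)$ start at
$o$ and move in uniformly bounded steps, because
$\dCV(U_{m+1},U_m)\le\log2$. So for each $j$ there is $m=m(j)$ with
\[
|d_\F(o,\pi(U_m))-d_\F(o,\pi(V_j))|\le C .
\]
For large $k$, the point $\pi(U_m)$ is between $o$ and $\pi(U_k)$, and
$\pi(V_j)$ is between $o$ and $\pi(V_k)$. Also
$(\pi(U_k),\pi(V_k))\to\infty$. By \eqref{b1} and hyperbolicity,
$d_\F(\pi(U_m),\pi(V_j))\le C$.

Lemma \ref{luo} now shows that $\gamma_{V_j}$ approaches $\Lambda$ as well as
$\Lambda'$. By Corollary \ref{chain}, $\U(\Lambda)\cap\U(\Lambda')$ is
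infinite. By Lemma \ref{words}, the leaves of $\Lambda'$ contain arbitrarily
long $\Lambda$-words. Hence $\Lambda=\Lambda'$ by minimality.
\end{proof}

\section{Arational Trees}

Let $T\in\barcvn$. A minimal lamination $\Lambda$ is \emph{bounded in $T$} if
its leaves have bounded image under one, and hence every, map $\wt R\to T$. By
Lemma \ref{leaves}(i), this holds if $\Lambda\subseteq L(T)$.

\begin{lemma}\label{bounded}
If $T_n\to T$, $\|\alpha_n\|_{T_n}\to0$ and $\alpha_n$ approaches $\Lambda$,
then $\Lambda$ is bounded in $T$.
\end{lemma}

\begin{proof}
Choose $f:\wt R\to T$ and $f_n\to f$. A segment $[z,z']$ of a leaf lies on the
axis of a conjugate of $\alpha_n$ for large $n$. Apply \eqref{axis} to $f_n$
and pass to the limit to get $d(fz,fz')\le3\vol(f)$.
\end{proof}

\subsection{Centers of leaves}

Let $\widehat T$ be the metric completion of $T$.

\begin{lemma}\label{center}
Suppose $\Lambda$ is minimal and bounded in $T$. There is an equivariant map
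$q:\Lambda\to\widehat T$, invariant under reversal, with the following
property. For each $\eps>0$ there is $M(\eps)$ such that
$d(q\ell,q\ell')\le\eps$ whenever $\ell$ and $\ell'$ share a segment of length
$M(\eps)$ in $\wt R$.
\end{lemma}

\begin{proof}
Fix $f:\wt R\to T$. All leaves contain the same words up to inversion, so the
sets $f(\ell)$ have the same diameter $D$. Let $q\ell$ be the center of the
unique ball of radius $D/2$ in $\widehat T$ that contains $f(\ell)$. Choose a
$\Lambda$-word $w$ whose endpoints map at least $D-\eps$ apart. If $w^{\pm1}$
occurs as $[z,z']\subset\ell$, the midpoint of $[fz,fz']$ is within $\eps/2$
of $q\ell$. Two leaves that share a long enough segment share such an
occurrence.
\end{proof}

Let $U\in\U(\Lambda)$, and declare a nonempty set of its branches to be
\emph{long}. Removing the interiors of the long branches from $\wt U$ leaves a
union of subtrees, which we call \emph{blocks}. A block may be a point. The
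\emph{Whitehead graph} $W_B$ of a block $B$ has a vertex for each long branch
that meets $B$. Two vertices are adjacent if some leaf crosses both branches.
The group $\Stab(B)$ acts freely on the vertices, with fewer than $6N$ orbits.

Suppose $\Lambda$ is bounded in $T$ and the long branches have length at least
$M(\eps)$. If $b$ and $b'$ are joined in $W_B$ by a path with at most $6N$
vertices, then Lemma \ref{center} gives
\begin{equation}\label{path}
d(q\ell,q\ell')\le6N\eps\quad\text{for all leaves $\ell\supset b$ and
$\ell'\supset b'$.}
\end{equation}

\begin{lemma}\label{whitehead}
Suppose no factor carries a leaf of the minimal lamination $\Lambda$. If no
component of $W_B$ contains two vertices in the same $\Stab(B)$-orbit, then
$W_B$ is connected.
\end{lemma}

\begin{proof}
Suppose not. Equivariantly replace each translate of $B$ by a star with one
edge for each component of its Whitehead graph. Attach each adjacent long
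branch to the tip of the edge given by its component. Collapse everything
except the edges of the stars. By hypothesis, the resulting tree $S$ has
trivial edge stabilizers. Both sides of an edge of a star contain translates
of every long branch, so $\FN$ fixes no vertex of $S$. Hence the nontrivial
vertex stabilizers are factors.

Consecutive long branches of a leaf map to the same vertex of $S$. So all its
long branches do, and they lie in finitely many orbits under the stabilizer
$A$ of this vertex. Every leaf crosses a long branch, as it is not carried by
a factor, and by minimality it does so with bounded gaps. Thus $A$ carries the
leaf, a contradiction.
\end{proof}

\begin{prop}\label{isending}
Let $T$ be arational. If $\Lambda$ is minimal and bounded in $T$, and
$\U(\Lambda)$ is infinite, then $\Lambda$ is ending.
\end{prop}

\begin{proof}
By Lemma \ref{leaves}(iii), no factor carries a leaf of $\Lambda$. Suppose
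there are distinct $U_m\in\U(\Lambda)$ of bounded girth. After passing to a
subsequence, they have the same topological type, and each branch either
spells a fixed word or has length tending to infinity. Call the branches of
the second kind long; there is at least one. The other branches contain a
loop. So some block $B$ has as its stabilizer a factor $A$ that does not
depend on $m$.

Choose $\eps>0$ with $6N\eps<\inf_{1\ne a\in A}\|a\|_T$, and take $m$ so large
that the long branches have length at least $M(\eps)$. Some component of $W_B$
contains two vertices in one $A$-orbit. Indeed, otherwise $W_B$ is connected
by Lemma \ref{whitehead}, which is absurd since $A\ne1$. A closest such pair
$b,ab$ is joined by a path with at most $6N$ vertices. For a leaf
$\ell\supset b$, \eqref{path} gives
$\|a\|_T\le d(q\ell,aq\ell)\le6N\eps$. This is a contradiction.
\end{proof}

\begin{prop}\label{small}
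Let $\Lambda$ be ending and bounded in $T\in\barcvn$.
\begin{enumerate}[(i)]
\item Given $\eta>0$, every large $U\in\U(\Lambda)$ has a map $f:\wt U\to T$
with $\vol(f)\le\eta$ that sends each leaf $\ell$ into the $\eta$-ball about
$q\ell$. In particular, $\Lambda\subseteq L(T)$.
\item The map $q$ is not constant on any nonempty open subset of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eps>0$, and call a branch of $U$ long if it has length at least
$M(\eps)$. For large $U$ the remaining branches form a forest, so blocks have
trivial stabilizers. By Lemmas \ref{words} and \ref{whitehead}, each $W_B$ is
connected, and it has fewer than $6N$ vertices. Two leaves that meet in
$\wt U$ pass through a common block. So by \eqref{path},
\begin{equation}\label{meet}
d(q\ell,q\ell')\le6N\eps\quad\text{whenever the leaves $\ell,\ell'$ meet in
$\wt U$.}
\end{equation}
The leaves cover $\wt U$. Equivariantly send each endpoint $v$ of a branch to
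a point of $T$ within $\eps$ of $q\ell_v$, where $\ell_v$ is a leaf through
$v$. Extend linearly over the branches. Then $f(\ell)$ lies within $7N\eps$ of
$q\ell$ for every leaf $\ell$, and $\vol(f)\le42N^2\eps$. This proves the
first part of (i), and the second follows from Lemma \ref{leaves}(ii).

Suppose $q$ is constant on the set of leaves through some leaf segment of
$\wt R$. Every long enough leaf segment contains a translate of this one, so
Lemma \ref{center} holds with $\eps=0$. Then so does \eqref{meet}. As the
leaves cover the connected tree $\wt U$, the map $q$ is constant. Thus $\FN$
fixes a point of $\widehat T$, which is impossible.
\end{proof}

\subsection{The ending lamination of an arational tree}

\begin{prop}\label{short}
Let $\Lambda$ be ending and bounded in $T$, and let $T_n\in\cvn$ converge to
$T$. Then $\vol(T_n)\to0$, and every sequence of simple elements $\alpha_n$
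with $\|\alpha_n\|_{T_n}\to0$ approaches $\Lambda$.
\end{prop}

\begin{proof}
Approximating the maps of Proposition \ref{small}(i) shows that
$\vol(T_n)\to0$. Put
\[
v_n=\vol(T_n)+3N\|\alpha_n\|_{T_n},
\]
so that $v_n\to0$. Let $A_n$ be a factor containing $\alpha_n$. Form the graph
$X_{A_n}$ over $X=T_n/\FN$, with the pulled back metric, and choose it to have
volume greater than $v_n$. The folding path from this graph to $T_n$ contains
a graph $G_n$ of volume $v_n$. The length of $\alpha_n$ in $G_n$ is
$\|\alpha_n\|_{T_n}$, which is less than the length of the longest branch. So
$\alpha_n$ avoids an edge $e_n$ of $G_n$.

We claim that every nonempty open subset of $\Lambda$ contains two leaves that
are disjoint in $\wt G_n$ for all large $n$. By Proposition \ref{small}(ii),
it contains leaves $\ell,\ell'$ with $d(q\ell,q\ell')=10\eta>0$. Take
$f:\wt U\to T$ as in Proposition \ref{small}(i), and maps $f_n\to f$. The two
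leaves are disjoint in $\wt U$. Let $[z,z']$ be the bridge between them. For
large $n$ we have $\vol(f_n)<2\eta$ and $d(f_nz,f_nz')>7\eta$. Every segment
from $\ell$ to $\ell'$ contains the bridge. By bounded backtracking,
$f_n(\ell)$ and $f_n(\ell')$ are therefore at least $3\eta$ apart. These sets
contain the realizations of $\ell$ and $\ell'$ in $T_n$. A common point of the
two leaves in $\wt G_n$ would map to within $v_n$ of both realizations. Since
$v_n\to0$, the claim follows.

Apply Lemma \ref{surgery} to any subsequence of $(G_n,e_n)$. By the claim and
part (ii), the unfoldings $U_m$ belong to $\U(\Lambda)$. By part (i),
$\alpha_n$ is legal in $U_m$ for large $n$ in a further subsequence. That
subsequence approaches $\Lambda$ by Lemma \ref{words}. Hence so does the whole
sequence.
\end{proof}

\begin{thm}\label{arational}
A tree $T\in\barcvn$ is arational if and only if some ending lamination is
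bounded in $T$. This lamination $\Lambda_T$ is then unique, and
$\pi(T_n)\to\xi(\Lambda_T)$ for every sequence $T_n\in\cvn$ converging to $T$.
\end{thm}

\begin{proof}
Let $T_n\to T$, and let $\alpha_n$ be a shortest loop in $T_n/\FN$. It is
embedded, hence simple and uniformly close to $\pi(T_n)$.

Suppose $T$ is arational. Then $\|\alpha_n\|_{T_n}\to0$, and a subsequence
approaches a minimal lamination $\Lambda$. This lamination is bounded in $T$
by Lemma \ref{bounded}, and $\U(\Lambda)$ is infinite by Corollary
\ref{chain}. So it is ending by Proposition \ref{isending}.

Conversely, suppose $\Lambda$ is ending and bounded in $T$. Then
$\Lambda\subseteq L(T)$, so $T\in\partial\cvn$. By Proposition \ref{short},
$\alpha_n$ approaches $\Lambda$. Theorem \ref{ending} shows that
$\pi(T_n)\to\xi(\Lambda)$ and that $\Lambda$ is unique. If a factor $A$
carried a leaf of $L(T)$, it would contain elements $a_n\ne1$ with
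$\|a_n\|_T\to0$. After passing to a subsequence of the trees, we would have
$\|a_n\|_{T_n}\to0$. Then $a_n$ would approach $\Lambda$ while staying within
distance $1$ of $A$, contrary to Lemma \ref{luo}.
\end{proof}

\subsection{Recovering the dual lamination}

It remains to show that $\Lambda_T$ determines $L(T)$.

\begin{lemma}\label{arc}
Let $I$ be a nondegenerate arc in an arational tree $T$. There is a simple
element $h$ such that $I\cap hI$ is nondegenerate.
\end{lemma}

\begin{proof}
The first basis element $a$ is hyperbolic in $T$. Choose $f:\wt R\to T$,
linear on the edges of $R$, that sends the base vertex to the axis of $a$.
Finitely many images of edges cover $I$. After shrinking $I$, we may assume
that $I=f(J)$ for an arc $J$ inside an edge. Let $2v$ be the length of $I$.

Take $T_n\in\cvn$ converging to $T$, and maps $f_n\to f$. Moving the image of
the base vertex by a distance tending to $0$, we may assume that it lies on
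the axis of $a$ in $T_n$. Then the directions $a$ and $a^{-1}$ have different
images. For large $n$ we have $\vol(T_n)<v<\vol(f_n)$. Give $R$ the pulled
back metric and fold, to factor $f_n$ as
\[
\wt R\xrightarrow{\ k_n\ }\wt G_n\longrightarrow T_n,\qquad \vol(G_n)=v.
\]

The maps $k_n$ stretch the edges of $R$ by a bounded amount, so $\dCV(R,G_n)$
and $\pi(G_n)$ are bounded. The lengths of the shortest loops of $G_n$ are
bounded away from $0$. Otherwise, along a subsequence, these loops would have
lengths tending to $0$ in $T_n$, and they would leave every bounded subset of
$\F$ by Proposition \ref{short} and Lemma \ref{luo}. Thus the $G_n$ lie in a
compact subset of $\cvn$. After passing to a subsequence, $k_n$ converges to a
map $k:\wt R\to\wt G$, where $G\in\cvn$ has volume $v$. In the limit,
$d(fx,fy)\le d(kx,ky)$ for all $x,y$, with equality when $x,y\in J$. So it
suffices to find a simple $h$ such that $k(J)\cap hk(J)$ is nondegenerate.

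Subdivide $G$ so that $k(J)$ is an edge path. Its length is $2v>\vol(G)$, so
it crosses some edge of $G$ twice. Take a shortest subpath of the form $eue$
or $eu\bar e$. The element $h$ that moves the first lift of $e$ to the second
is represented by the loop $eu$ or $u$, respectively. This loop crosses some
edge exactly once. Hence $h$ belongs to a basis, and is simple.
\end{proof}

\begin{prop}\label{recover}
Let $T$ be arational. A line $\ell$ lies outside $L(T)$ if and only if there
is a simple element $h$ such that $\ell$ meets $h\ell$ in $\wt U$ for all
large $U\in\U(\Lambda_T)$. Consequently, arational trees $S$ and $T$ satisfy
$L(S)=L(T)$ if and only if $\Lambda_S=\Lambda_T$.
\end{prop}

\begin{proof}
By Proposition \ref{small}, there are maps $f_U:\wt U\to T$ with
$\vol(f_U)\to0$ as $|U|\to\infty$ in $\U(\Lambda_T)$. If $\ell\in L(T)$ meets
$h\ell$ in $\wt U$, then $\|h\|_T\le\diam f_U(\ell)\le3\vol(f_U)$. For a
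simple $h$ this fails when $U$ is large, because $\|h\|_T>0$.

Now suppose $\ell\notin L_\eps(T)$. Fix $V\in\U(\Lambda_T)$ with
$\vol(f_V)\le\eps/10$. By Lemma \ref{leaves}(ii), $\ell$ has a segment
$[z,z']\subset\wt V$ with $d(f_Vz,f_Vz')>\eps/2$. Let $I$ be $[f_Vz,f_Vz']$
with length $\eps/10$ removed from each end. The lines outside $L_\eps(T)$
that contain $[z,z']$ form a neighborhood $W$ of $\ell$. If the axis of $g$
belongs to $W$, then $g$ is hyperbolic in $T$. Its axis in $T$ passes within
$\eps/10$ of $f_Vz$ and of $f_Vz'$, and so contains $I$.

Let $h$ be given by Lemma \ref{arc}. Suppose $\ell$ and $h\ell$ are disjoint
in $\wt U$. This is an open condition on $\ell$, and axes are dense among
lines. So some axis $\gamma\in W$ is disjoint from $h\gamma$ in $\wt U$. Let
$y$ be a point on the bridge between them. We have $I\subset f_U(\gamma)$ and
$hI\subset f_U(h\gamma)$. Hence each point of $I\cap hI$ is the common image
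of the two ends of a segment through $y$. By bounded backtracking, it is
within $\vol(f_U)$ of $f_Uy$. Thus $I\cap hI$ has length at most
$2\vol(f_U)$, which is false for large $U$.

We have described $L(T)$ in terms of $\Lambda_T$ alone. Conversely, if
$L(S)=L(T)$, then $\Lambda_T\subseteq L(S)$ is bounded in $S$, and
$\Lambda_T=\Lambda_S$ by Theorem \ref{arational}.
\end{proof}

\section{The Boundary of the Complex of Free Factors}

Define $\partial\pi:\AT\to\partial\F$ by $\partial\pi(T)=\xi(\Lambda_T)$. By
Theorem \ref{ending} and Proposition \ref{recover}, its nonempty fibers are
exactly the classes of $\sim$.

\begin{prop}\label{extension}
Let $T_n\in\CVN$ converge to $T\in\barCVN$, and let $\xi\in\partial\F$. Then
$\pi(T_n)\to\xi$ if and only if $T\in\AT$ and $\partial\pi(T)=\xi$.
\end{prop}

\begin{proof}
Rescale so that $T_n\to T$ in $\barcvn$. One implication is contained in
Theorem \ref{arational}. For the other, suppose $\pi(T_n)\to\xi$, and write
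$\xi=\xi(\Lambda)$. Since $\pi$ is locally bounded on Outer space,
$T\in\partial\cvn$. So the shortest loops $\alpha_n$ of $T_n/\FN$ have lengths
tending to $0$. They converge to $\xi$, so they approach $\Lambda$ by Theorem
\ref{ending}. By Lemma \ref{bounded}, $\Lambda$ is bounded in $T$. By Theorem
\ref{arational}, $T$ is arational and $\Lambda_T=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\xi\in\partial\F$, choose $T_n\in\CVN$ with $\pi(T_n)\to\xi$, and pass
to a subsequence that converges in $\barCVN$. Proposition \ref{extension}
shows that $\xi$ is in the image of $\partial\pi$. So $\partial\pi$ is onto.

Now let $S_n\in\AT$ converge to $T\in\barCVN$. Fix a metric on $\barCVN$. By
Proposition \ref{extension}, we can choose $T_n\in\CVN$ within $1/n$ of $S_n$
and with $(\pi(T_n),\partial\pi(S_n))>n$. Applying the same proposition to
$T_n$, we see that $\partial\pi(S_n)\to\xi$ if and only if $T\in\AT$ and
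$\partial\pi(T)=\xi$. The spaces $\AT$ and $\partial\F$ are metrizable, so the
``if'' direction shows that $\partial\pi$ is continuous. The ``only if''
direction and compactness of $\barCVN$ show that it is closed.

Therefore $\partial\pi$ induces a closed continuous bijection
$\AT/\mysim\to\partial\F$, which is a homeomorphism.
\end{proof}

\end{document}
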